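# Differential transcendence of the generating functions of self-avoiding walks and polygons

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $P(x,y)=\sum_n H_n(x)y^n$ count self-avoiding polygons on $\mathbb Z^2$ up to translation, with weight $x^my^n$ for $2m$ horizontal and $2n$ vertical edges. Let $W(x,y)=\sum_n W_n(x)y^n$ count self-avoiding walks from the origin, with weight $x^my^n$ for $m$ horizontal and $n$ vertical steps. The coefficients $H_n$ and $W_n$ are rational functions whose poles are roots of unity.

A series $f(t)$ is *D-algebraic* if it satisfies a nonzero polynomial equation $Q(t,f,f',\dots,f^{(r)})=0$ over $\mathbb C$, and *D-transcendental* otherwise. Every D-finite series is D-algebraic.

**Previous results.** Guttmann and Enting [5] and Conway and Guttmann [2] conjectured from series data that neither $P$ nor $W$ is D-finite. Rechnitzer [10], building on [9], proved this for $P$. He showed that $H_{3k-2}$ has simple poles at the primitive $k$th roots of unity for $k\ne2$. He also bounded the order of these poles in $H_n$ by $2n-6k+5$, and observed that the bound appears sharp for $k\neq 2$. He treated directed bond animals in [11].

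To my knowledge, [10] is still the strongest result of this kind for $P$, and the conjecture for $W$ has remained open. Since [10] treats $x$ as an indeterminate, it gives no information at fixed algebraic weights. Recent results in the same spirit [7, 8, 12] concern the Ising model.

**New results.** The first theorem proves the conjecture for walks, and excludes nonlinear and partial differential equations for both models.

**Theorem 1.** *Let $F$ be $P$ or $W$. The derivatives $\partial_x^i\partial_y^jF$ ($i,j\ge0$) are algebraically independent over $\mathbb C(x,y)$. In particular, $W$ is not D-finite.*

The next two theorems concern one-variable series with fixed weights. The series $P(t,\lambda t)$ counts polygons by half-perimeter, with anisotropy $\lambda$.

**Theorem 2.** *Let $\lambda\in\mathbb C^\times$. Unless $2\lambda$ and $2/\lambda$ are both algebraic integers, $P(t,\lambda t)$ is D-transcendental. In particular, it is D-transcendental for every rational $\lambda\notin\{0,\pm1,\pm2,\pm\frac12\}$.*

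**Theorem 3.** *Suppose $\alpha\in\mathbb C^\times$ is not a root of unity and $\alpha(1+\alpha^j+\alpha^{-j})\ne1$ for all $j\ge1$. Then $P(\alpha,y)=\sum_nH_n(\alpha)y^n$ is D-transcendental.*

The excluded nonzero values of $\alpha$ are algebraic units, and the only positive real one is $1$. So Theorem 3 covers every physical weight $0<\alpha<1$.

These theorems rest on the following result about poles. Part (a) proves the sharpness observed in [10].

**Theorem 4.**

(a) *For $k\ne2$, the order of the pole of $H_n$ at a primitive $k$th root of unity is exactly $\max(0,2n-6k+5)$. At $x=-1$ the order is at most $\max(0,2n-8)$.*

(b) *If $k=2^m$ with $m\ge7$, then $W_{3k-5}$ has a simple pole at every primitive $k$th root of unity.*

The isotropic series $P(t,t)$ and $W(t,t)$ are not settled here.

The polygon half of Theorem 1 needs only Rechnitzer's poles and a classical argument of Hurwitz [6]. The other results use a calculation of leading pole coefficients, given in §§2–5. The only non-elementary inputs are two Diophantine estimates, stated in §8 and used only for Theorem 3.

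## 2. Shapes and cones

A *configuration* is a self-avoiding polygon, or an undirected self-avoiding path with at least one vertical edge, taken up to translation. A *level* is a horizontal lattice line, and *row $h$* lies between levels $h$ and $h+1$.

The *items* of a configuration are its vertical edges and, for a path, its two endpoints. From now on "edge" means vertical edge. An edge lies on two levels and an endpoint on one. Two items are *adjacent* if they share a level.

A configuration meets each level in disjoint *segments*, possibly of length zero. Each segment has two items, one at each end. So the abscissas of the items on a level satisfy
$$p_1\le p_2<p_3\le p_4<\cdots,$$
and the segments are $[p_1,p_2],[p_3,p_4],\dots$.

The *shape* of a configuration records the number of edges in each row, the number of endpoints on each level, and the left-to-right order, with ties, of the items on each level. There are finitely many shapes with a given number of edges. The shape determines which items are joined. Hence any integer abscissas with the prescribed orders give a configuration of that shape.

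For a shape $\tau$, consider the real functions on its items that respect the ties, modulo constants. Let $\Lambda$ be the lattice of integer functions in this space. The orders, read as weak inequalities, define a pointed cone $C$. The configurations of shape $\tau$ are the points of $\Lambda$ in the interior $C^\circ$. Their horizontal length is the linear form $\ell=\sum(p_{2i}-p_{2i-1})$, summed over all segments, and $\ell>0$ on $C\setminus\{0\}$. Put
$$F_\tau(z)=\sum_{v\in\Lambda\cap C^\circ}z^{\ell(v)}.$$
Then $H_n(z^2)=\sum F_\tau(z)$ over polygon shapes with $2n$ edges. For $n\ge1$, $W_n(z)=2\sum F_\tau(z)$ over path shapes with $n$ edges. For polygon shapes $\ell$ is even on $\Lambda$.

**Faces.** Take a point in the relative interior of a face $\phi$ of $C$, and link adjacent items to which it gives equal values. The connected components are the *clusters* of $\phi$. The span of $\phi$ consists of the functions constant on clusters, so $\dim\phi$ is the number of clusters minus one. The image $C/\phi$ of $C$ modulo this span is a product of cones $C_B$, one for each cluster $B$. Here $C_B$ is defined by the order relations inside $B$, modulo constants.

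Suppose $\phi\ne0$. A cluster is a *source* if its value is smaller than that of every adjacent cluster, and a *sink* if it is larger. There is at least one of each. On each level, a source occupies an initial part of the order and a sink a final part.

The *width* $w$ of a source or sink $B$ is its number of *odd levels*, meaning levels that carry an odd number of its items. This is the number of segments with exactly one end in $B$. Thus $w=|\ell(1_B)|\geq 1$.

**Lemma 5.** *A source or sink of width $w\ge2$ containing $e$ endpoints has at least $(3w-4-e)/2$ edges. If equality holds, it occupies exactly $w$ consecutive levels. Its numbers of edges in successive rows then form $e+1$ runs of the form $1,2,1,\dots,2,1$ (possibly just $1$), with one endpoint on each level separating two runs.*

*Proof.* A cluster is connected, so it has an edge in every row between its extreme levels. Choose rows $r_1,\dots,r_{w-1}$, one between each two consecutive odd levels. The cluster's numbers of edges in $r_{i-1}$ and $r_i$ have opposite parity, unless one of its endpoints lies between these rows.

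So the $w-1$ numbers split into at most $e+1$ runs of positive integers of alternating parity. A run of length $j$ has sum at least $(3j-1)/2$, with equality only for $1,2,1,\dots,2,1$. Summing gives the bound. Equality forces exactly $e+1$ runs, all extremal, and no edges outside the chosen rows. ∎

A source or sink attaining equality is called a *cap*.

For $2\le k\le\infty$, put $R_k=\mathbb Z[x][(1-x^j)^{-1}:1\le j<k]$.

**Lemma 6.** *All $H_n$ and $W_n$ lie in $R_\infty$. For $k\ge2$, we have $H_n\in R_k$ if $n<3k-2$, and*
$$A_k(x):=(1-x^k)H_{3k-2}(x)\in R_k.$$

*Proof.* An extreme ray of $C$ has two clusters, a source $D$ and a sink $U$. They have the same width $w$, which we call the width of the ray, and the ray is generated by $1_U$. Triangulating $C$ using its extreme rays gives
$$F_\tau(z)\prod_{\text{rays}}(1-z^{w})\in\mathbb Z[z].\tag{1}$$
This proves the first claim, since $W_0=(1+x)/(1-x)$.

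By Lemma 5, a polygon shape with a ray of width $2j$ has at least $6j-4$ edges. If it has exactly that many, then $D$ consists of the left half of the edges of every row, so there is only one ray of width $2j$. The other claims now follow from (1) with $x=z^2$. ∎

Let $\xi$ be a root of unity. Call a face $\phi$ *resonant* if $\xi^{\ell}=1$ on the lattice $\Lambda_\phi=\Lambda\cap\operatorname{span}\phi$. Equivalently, $\xi^{\ell(1_B)}=1$ for every cluster $B$. In that case $\xi^\ell$ is a character of $\Lambda/\Lambda_\phi$.

The sum of a character over the interior lattice points of $C/\phi$ continues to a rational function of the character. Write $\sigma(\phi)$ for its value at $\xi^\ell$. Also put $I(\phi)=\int_\phi e^{-\ell}>0$, with measure normalised by $\Lambda_\phi$.

The next lemma is the leading term of a local Euler–Maclaurin formula (compare [1]). We prove it directly.

**Lemma 7.** *Suppose all resonant faces have dimension at most $d$, where $d\geq1$. Then $\sigma(\phi)$ is finite for those of dimension $d$, and*
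$$\lim_{\varepsilon\to0}\varepsilon^dF_\tau(\xi e^{-\varepsilon})=\sum_{\phi\text{ resonant},\ \dim\phi=d}I(\phi)\,\sigma(\phi).$$

*Proof.* In the relative interior of each nonzero face $\phi$ choose a lattice vector $v_\phi$. If $\phi$ is not resonant, choose it with $\xi^{\ell(v_\phi)}\ne1$. This is possible because the interior lattice vectors generate $\Lambda_\phi$.

The set $C^\circ$ is the disjoint union of the relatively open simplicial cones spanned by $v_i=v_{\phi_i}$, over all chains $0\ne\phi_1\subsetneq\dots\subsetneq\phi_r=C$. Such a cone contributes
$$\frac{\sum_{v\in\Pi}z^{\ell(v)}}{\prod_i(1-z^{\ell(v_i)})},\qquad \Pi=\Lambda\cap\sum_i(0,1]v_i .$$
Its pole at $\xi$ has order at most $d$. It affects the limit only if $\phi_1,\dots,\phi_d$ are resonant and have dimensions $1,\dots,d$.

In that case put $\phi=\phi_d$. Then $\Pi$ projects onto the analogous set $\bar\Pi\subset\Lambda/\Lambda_\phi$ for $v_{d+1},\dots,v_r$. Each fibre has size $\Delta=[\Lambda_\phi:\sum_{i\le d}\mathbb Zv_i]$. The contribution to the limit is therefore
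$$\frac{\Delta}{\prod_{i\le d}\ell(v_i)}\cdot\frac{\sum_{v\in\bar\Pi}\xi^{\ell(v)}}{\prod_{i>d}(1-\xi^{\ell(v_i)})}.$$
The lower parts of these chains subdivide $\phi$, so the first factors sum to $I(\phi)$. The upper parts subdivide the interior of $C/\phi$, so the second factors sum to $\sigma(\phi)$. ∎

Since $C/\phi=\prod_BC_B$, the number $\sigma(\phi)$ is a product of one factor per cluster. We call this factor the *weight* of the cluster. A cluster with one item has weight $1$.

## 3. The weights of caps

Let $w\ge4$, let $\xi$ be a primitive $w$th root of unity, and consider a cap on levels $1,\dots,w$. As coordinates use the abscissas for a sink, and their negatives for a source.

Levels $1$ and $w$ carry one item $p_1$ of the cap. Every other level carries three, $p_1<p_2\le p_3$, and $p_2$ is joined to $p_3$. On each level $h$ the segment at $p_1$ leaves the cap; call it $s_h$. The cap's contribution to $\ell$ from level $h$ is $L_h=p_1+p_3-p_2$, or $L_h=p_1$ on levels $1$ and $w$.

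Cut the cap at its one-edge rows. This gives two kinds of *pieces*, and we attach a linear form to each.

- A *double piece at $h$* consists of the edges $b<c$ of row $h$ and the edges $a,a'$ of rows $h-1,h+1$. Its form is $(h-1)a+L_h+L_{h+1}-(h+1)a'$.
- An *end piece at $h$* consists of an endpoint $e$ on level $h$ and the edges $a,a'$ of rows $h-1,h$. Its form is $(h-1)a+L_h-ha'$.

These forms are translation invariant. Their sum telescopes to $\sum_hL_h-wL_w$, and $\xi^w=1$. Consecutive pieces share exactly one edge, so the cone of the cap is the product of the cones of its pieces. Hence the weight of a cap is the product of the weights of its pieces.

We now sum the weights of the pieces having given connections. Each sum splits into products of geometric series. The ratios will be among $\xi^{\pm1},\xi^{\pm2},\xi^{\pm(h-1)},\xi^{\pm h}$, none of which equals $1$, so the usual formula gives the rational continuation. We use
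$$\Sigma(X,Y):=\sum_{i,j\ge1}X^iY^j\xi^{|i-j|}=\frac{XY(1-XY\xi^2)}{(1-XY)(1-X\xi)(1-Y\xi)}.$$

**Double pieces.** Normalise $b=0$, and put $q=\xi^h$, $u=\xi^{h-1}$, $u'=\xi^{-h-1}$. Then
$$\Sigma(\xi,u')=\frac{q-\xi^2}{(1-q)^2(1-\xi^2)},\qquad \Sigma(\xi,u)=\frac{q(1-q\xi^2)}{(1-q)^2(1-\xi^2)}.$$
Neither $a$ nor $a'$ can be $0$. If both are negative, then $b$ and $c$ form a separate loop, which is not allowed. Two types remain.

A *connector* has $a,a'>0$. It joins $a$ to $a'$ and $s_h$ to $s_{h+1}$. The total weight of connectors is
$$\gamma_h=\sum_{a,c,a'\ge1}u^au'^{a'}\xi^{|a-c|+|a'-c|}.$$
Subtract $\min(a,c,a')$ from all three variables. Then separate the cases $c=0$; $a=a'=0<c$; $a=0<a',c$; and $a'=0<a,c$. This gives
$$\gamma_h=\frac{-1}{1-\xi^2}\left(\frac{-q}{(1-q)^2}+\frac{\xi^2}{1-\xi^2}+\Sigma(\xi,u')+\Sigma(\xi,u)\right)=\frac{-q}{(1-\xi^2)(1-q)^2}.\tag{2}$$

A *hook* has $a$ and $a'$ of opposite signs. It joins $a$ to $s_h$ and $a'$ to $s_{h+1}$. The total weight of hooks is
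$$\frac{\Sigma(\xi,u')}{q-1}+\frac{\Sigma(\xi,u)}{q^{-1}-1}=\gamma_h\eta_h,\qquad \eta_h:=1-\xi^2(1+\xi^h+\xi^{-h}).\tag{3}$$

**End pieces.** The smallest of $a,a',e$ is joined to $s_h$, and the other two are joined to each other. Put
$$[j]=\frac{1-\xi^j}{1-\xi},\qquad E_h=\frac{\xi^{h-1}}{(1-\xi^{h-1})(1-\xi^h)}.$$
Normalising the smallest coordinate to $0$ gives the following total weights.

| Item joined to $s_h$ | Total weight |
|---|---|
| $e$ | $\Sigma(\xi^{h-1},\xi^{-h})=E_h$ |
| $a$ | $\Sigma(1,\xi^{-h})=E_h\,[2-h]$ |
| $a'$ | $\Sigma(\xi^{h-1},1)=E_h\,[h+1]$ |

## 4. Polygons: proof of Theorem 4(a)

For $k=1$ take $\xi=1$. All faces are resonant, and the largest dimension is $2n-1$, attained by the shapes without ties. Lemma 7 gives a positive limit, so the pole has order $2n-1$.

Now let $k\ge2$. By Lemma 6 we may assume $n\ge3k-2$. Let $\zeta=\xi^2$, where $\xi$ has order $2k$, and put $d=2n-6k+5$.

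A nonzero resonant face has a source $D$ and a sink $U$, whose widths are positive multiples of $2k$. By Lemma 5 each has at least $3k-2$ edges. So the face has at most $2+2n-(6k-4)=d+1$ clusters, and its dimension is at most $d$.

Suppose the dimension is $d$. Then $D$ and $U$ are caps of width $2k$, and every other cluster $B$ is a single edge. For such a cluster, $\ell(1_B)\in\{0,\pm2\}$ is divisible by $2k$, hence is zero. So one of its segments goes left and the other goes right. Thus $D$ and $U$ are joined by $2k$ disjoint left-to-right paths, with $d-1$ isolated vertical steps in total.

Call the combinatorial type of this path system (the rows of its steps and their order on each level) the *middle*. The paths preserve vertical order, so they join $s_h$ of $D$ to $s_h$ of $U$. Consequently, the pairs (shape, resonant face of dimension $d$) correspond bijectively to independent choices of

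- a middle, and
- a pair of caps that forms a single loop when corresponding segments $s_h$ are joined.

The integral $I(\phi)$ depends only on the middle, and $\sigma(\phi)$ only on the caps. A middle exists: since $d-1$ is even, the top path can step up and down alternately.

Both caps have double pieces at $h=2,4,\dots,2k-2$. They form a single loop exactly when, for each such $h$, one piece is a hook and the other a connector. To see this, suppose inductively that the two edges of row $h-1$ are joined through the lower levels. Two hooks then close a loop that omits $s_{h+1}$. Two connectors close a separate loop through $s_h$ and $s_{h+1}$. One of each joins the two edges of row $h+1$ and closes no loop.

Lemma 7 now gives
$$\lim_{\varepsilon\to0}\varepsilon^dH_n(\zeta e^{-2\varepsilon})=\kappa\prod_{j=1}^{k-1}2\gamma_{2j}^2\eta_{2j},\qquad\kappa>0.\tag{4}$$
The factor $\eta_{2j}=1-\zeta(1+\zeta^j+\zeta^{-j})$ can vanish only if $\zeta$ is real. So (4) is nonzero for $k\ge3$. For $k=2$ we have $\eta_2=0$, and the order is at most $d-1=2n-8$. ∎

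When $n=3k-2$ we have $\kappa=1/(2k)$. Using $\prod_{j=1}^{k-1}(1-\zeta^j)=k$, equation (4) becomes
$$k^4(1-\zeta)^{2k-2}A_k(\zeta)=2^{k-1}\prod_{j=1}^{k-1}\bigl(1-\zeta(1+\zeta^j+\zeta^{-j})\bigr).\tag{5}$$
As a check, $2\gamma_h^2\eta_h$ with $\xi^2=x$ and $q=sx$ is exactly the coefficient $c_8$ in the functional equation of [10].

## 5. Walks: proof of Theorem 4(b)

Let $k=2^m$ with $m\ge7$, let $\xi$ have order $k$, and consider path shapes with $3k-5$ edges.

By Lemma 5, a source and a sink of a nonzero resonant face together have at least $3k-5$ edges. Equality must hold, so they are caps of width $k$ and together contain all edges and both endpoints. The face is therefore a ray, with $I(\phi)=1/k$.

Each cap has an odd number $k-1$ of rows, divided into runs of odd length. So both endpoints lie in the same cap, and by reflection we may take this cap to be the sink. The endpoints lie on levels $i<j$, with $i$ even, $j$ odd and $2\le i<j\le k-1$.

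Let $T_{ij}$ be the total weight of the pairs of such caps that close no loop when joined. By Lemma 7,
$$\lim_{\varepsilon\to0}\varepsilon\, W_{3k-5}(\xi e^{-\varepsilon})=\frac4k\sum_{i,j}T_{ij}.\tag{6}$$
We show that $T_{2,k-1}$ has strictly smaller $2$-adic valuation than every other term.

Let $v$ be the valuation of $\mathbb Q(\xi)$ with $v(1-\xi)=1$. Then $v(2)=k/2$. For $0<h<k$ we have $v(1-\xi^h)=\nu(h)$, the largest power of $2$ dividing $h$. Hence
$$v(\gamma_h)=-2-2\nu(h),\qquad v(E_h)=-\nu(h-1)-\nu(h).$$

**Step 1: factoring $T_{ij}$.** The source has double pieces at all even $h$ with $0<h<k$. The sink has them at the odd $h$ with $i<h<j$, and on the set
$$O=\{h\text{ even}:0<h<i\ \text{ or }\ j<h<k\}.$$
Apply the argument of §4 from the bottom and from the top. It shows that each $h\in O$ must carry one hook and one connector, and that the two choices give the same connections. Therefore $T_{ij}=\Gamma_{ij}M_{ij}$, where $M_{ij}\in\mathbb Z[\xi]$ and
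$$\Gamma_{ij}=E_iE_j\prod_{h\text{ even}}\gamma_h\ \prod_{h\in O}2\gamma_h\prod_{\substack{i<h<j\\ h\text{ odd}}}\gamma_h .$$

The sink always has $k/2-2$ double pieces. It follows that
$$v(\Gamma_{ij})-v(\Gamma_{2,k-1})=\delta(i)+\delta(k+1-j),$$
where
$$\delta(i)=2-\nu(i)+\sum_{\substack{0<h<i\\ h\text{ even}}}\Bigl(\frac k2+2-2\nu(h)\Bigr).$$
We have $\delta(2)=0$. The sum of $\nu(h)$ over even $h\le i$ is at most $\sum_{r=1}^m2^r\lfloor i/2^r\rfloor\le mi$. So for even $i\ge4$,
$$\delta(i)\ge\Bigl(\frac i2-1\Bigr)\frac k2-2mi\ge\Bigl(\frac i2-1\Bigr)\Bigl(\frac k2-8m\Bigr)\ge8 .$$
Thus $v(T_{ij})\ge v(\Gamma_{2,k-1})+8$ whenever $(i,j)\ne(2,k-1)$.

**Step 2: $v(M_{2,k-1})=4$.** In this case each row $h$ with $2\le h\le k-2$ has a double piece in one cap and a single edge $t_h$ in the other. Let $t_1$ and $t_{k-1}$ be the edges of the source in rows $1$ and $k-1$. The double piece at $h$ then has $a=t_{h-1}$ and $a'=t_{h+1}$.

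After removing the factor $\Gamma_{2,k-1}$, connectors have weight $1$ and hooks have weight $\eta_h$. End pieces have their tabulated weights divided by $E_h$.

Consider everything preceding the double piece at $h$: level $1$, the end piece at $2$, and the double pieces at $2,\dots,h-1$. This part has three loose ends $t_{h-1},s_h,t_h$. If it has no loop, one loose end is joined to the endpoint and the other two are joined together. Let $(g_1,g_2,g_3)$ be the total weights of the three cases, indexed by the loose end joined to the endpoint.

For $h=2$, the table in §3 gives $(g_1,g_2,g_3)=([3],1,0)$. Adding the double piece at $h$ acts by
$$(g_1,g_2,g_3)\longmapsto(g_3,g_2,g_1)+\eta_h\,(g_1+g_2,0,0).\tag{7}$$
The first term comes from the connector. The second comes from the hook, which closes a loop in the third case.

Now let $g$ be the vector reached just before the middle piece $h=k/2$. Working down from the top gives the same vector $g$ for the loose ends $t_{h+1},s_{h+1},t_h$. Indeed, $\eta_{k-h}=\eta_h$, and the end piece at $k-1$ gives the initial vector $([3-k],1,[k])=([3],1,0)$.

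A hook in the middle closes no loop exactly when neither half is in the third case. A connector closes no loop exactly when the two halves are in different cases. Hence
$$M_{2,k-1}=\eta_{k/2}(g_1+g_2)^2+2(g_1g_2+g_1g_3+g_2g_3).$$

Every $\eta_h=(1-\xi^2)-2\xi^2-\xi^{2-h}(1-\xi^h)^2$ has valuation at least $2$. The map (7) has been applied an even number $k/2-2$ of times, so $g\equiv([3],1,0)$ modulo $(1-\xi)^2$. Thus $g_1+g_2\equiv2+\xi(1+\xi)$ has valuation $1$. Also $\eta_{k/2}=1+\xi^2$ has valuation $2$, and $v(2)>4$. Therefore $v(M_{2,k-1})=4$.

Since $4<8$, the sum in (6) has a unique term of least valuation, and so it is nonzero. ∎

## 6. Proof of Theorem 1

Series with coefficients in a field $K\subset\mathbb C$ that are linearly dependent over $\mathbb C$ are linearly dependent over $K$. So differential equations can always be taken over the field generated by the coefficients of the series.

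We follow Hurwitz [6]. Write $F=\sum F_n(x)y^n$ and $\vartheta=y\partial_y$. For a polynomial $Q\in\mathbb Q[x,y,Z_{ij}]$, let $Q[F]$ be the result of substituting $Z_{ij}=\partial_x^i\vartheta^jF$.

Suppose $Q[F]=0$, where $Q\ne0$ has least total degree in the $Z_{ij}$. Then the series $S_{ij}=(\partial Q/\partial Z_{ij})[F]$ are not all zero. Let $s$ be their least order in $y$, and put $c_{ij}=[y^s]S_{ij}\in\mathbb Q(x)$. With $F_{<n}=\sum_{m<n}F_my^m$, Taylor's formula gives
$$Q[F_{<n}]=-\sum_{i,j} S_{ij}\,\partial_x^i\vartheta^j(F-F_{<n})+O(y^{2n}).$$
Hence, for $n>s$,
$$\sum_{i,j}c_{ij}(x)\,n^jF_n^{(i)}(x)=-[y^{n+s}]\,Q[F_{<n}].\tag{8}$$

Let $r$ be the largest $i$ for which some $c_{ij}\ne0$, and put $c(x,n)=\sum_jc_{rj}(x)n^j$. For all large $n$, this is a nonzero element of $\mathbb Q(x)$ whose numerator has degree bounded independently of $n$.

By Theorem 4, roots of unity $\zeta$ of arbitrarily large order occur as poles of the $F_n$. Take one that is not a pole of any $c_{ij}$, and let $n$ be least such that $F_n$ has a pole at $\zeta$. Then $n$ tends to infinity with the order of $\zeta$.

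The right side of (8) is regular at $\zeta$. On the left, $F_n^{(r)}$ has a pole of higher order than the lower derivatives. So $c(\zeta,n)=0$. This is impossible once the degree of $\zeta$ over $\mathbb Q$ is large. ∎

**Corollary 8.**

(a) *For $F=P$ or $W$ and transcendental $\alpha,\lambda$, the series $F(\alpha,y)$ and $F(t,\lambda t)$ are D-transcendental.*

(b) *For every $d\ge2$, the anisotropic generating functions of self-avoiding walks and polygons on $\mathbb Z^d$ are D-transcendental in each of their $d$ variables.*

*Proof.* (a) An equation over $\mathbb Q(\alpha)$ or $\mathbb Q(\lambda)$ remains valid with the parameter as an indeterminate. Substitute $\alpha=x$ in the first case. In the second, substitute $t=x$, $\lambda=y/x$ and $t\,d/dt=x\partial_x+y\partial_y$. Either way we contradict Theorem 1.

(b) Take an equation in one variable, with coefficients polynomial in all $d$ variables. For $d-2$ of the other variables in turn, divide the equation by the largest power of that variable dividing it, and set the variable to zero. The result is a nonzero equation for $W$ or $P$. ∎

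## 7. Proof of Theorem 2

We regard $P(t,\lambda t)$ as a $p$-adic limit of rational functions, that is, as an analytic element in Krasner's sense (see [4]). We show that it has a dominant simple pole in infinitely many residue classes. The prime $2$ needs an extra estimate because of the factor $2^{k-1}$ in (5).

**Lemma 9.** *If $k\ge2$ and $n\le4k-3$, then $H_n\in R_k+2^{4k-3-n}R_\infty$.*

*Proof.* Call a row of a polygon *thin* if it has exactly two edges. A *block* is the part of the polygon between the midlines of two successive thin rows. It consists of two arcs, each running from one midline to the other.

We can reflect a block left to right and translate the rest of the polygon to reattach it. This preserves the numbers of horizontal and vertical edges, mirrors the block's shape, and leaves the rest of the shape unchanged. These operations commute. So a shape $\tau$ with $b$ asymmetric block shapes lies in an orbit of $2^b$ shapes, all with the same $F_\tau$.

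If a block's shape is symmetric, the symmetry exchanges its two arcs. Each arc has an odd number of edges in each row of the block. So no row of a symmetric block has exactly four edges.

Suppose $\tau$ has $2n$ edges and a ray of width $2j$. Choose rows $r_1,\dots,r_{2j-1}$ as in Lemma 5. For even $i$, both clusters have a positive even number of edges in $r_i$, so $r_i$ is not thin.

Let $s$ of the chosen rows be thin. The others have at least four edges. Between any two chosen thin rows lies a chosen row of even index, so at least $s-1$ different blocks contain such a row. At least $s-1-b$ of these blocks are symmetric, and in them the row has at least six edges. Therefore
$$2n\ge4(2j-1)-2s+2(s-1-b),\qquad\text{that is,}\qquad b\ge4j-3-n .$$

So if $b<4k-3-n$, all rays have width less than $2k$, and by (1) the orbit contributes an element of $R_k$. Every other orbit contributes an element of $2^{4k-3-n}R_\infty$. ∎

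By Corollary 8 we may assume $\lambda$ is algebraic. Since $P(x,y)=P(y,x)$, we may replace $\lambda$ by $1/\lambda$. So assume $2/\lambda$ is not an algebraic integer. Then there are a prime $p$ and an embedding $\overline{\mathbb Q}\subset\mathbb C_p$ with
$$|\lambda|<|2|\le1 .$$

For a series in $\mathbb C_p[[t]]$ with bounded coefficients, let $\|\cdot\|$ be the supremum of their absolute values. Let $\mathcal R$ be the ring of rational functions whose finite poles are roots of unity, expanded at $t=0$. Then
$$f=P(t,\lambda t)=\sum_n\lambda^nt^nH_n(t)$$
converges in norm. So $f$ lies in the closure of $\mathcal R$, and $\|f\|\le1$.

For $a\in\overline{\mathbb F}_p^\times$, let $\mathcal R_a\subset\mathcal R$ be the subring of functions with no pole reducing to $a$. If $g=N(t)/\prod(t-\zeta_i)\in\mathcal R$, then $\|g\|=\|N\|$. Thus, if $\|g\|\le1$, the reduction $\bar g$ is a rational function over $\overline{\mathbb F}_p$. If also $g\in\mathcal R_a$, then $\bar g$ has no pole at $a$.

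**Lemma 10.** *There is an infinite sequence of distinct $a\in\overline{\mathbb F}_p^\times$ for which*
$$f=g+\rho\Bigl(\frac1{t-\zeta}+\epsilon\Bigr),\qquad g\in\mathcal R_a,\quad\|\epsilon\|<1 .\tag{9}$$
*Here $\zeta$ is a root of unity reducing to $a$, and $\rho\in\mathbb C_p^\times$ tends to $0$ along the sequence.*

*Proof.* In a finite field with $N$ elements, the map $q\mapsto q+q^{-1}$ takes at most $(N+1)/2$ values. So at least $(N-3)/2$ nonzero elements $a$ have $a^{-1}-1$ outside its image. Hence infinitely many $a\in\overline{\mathbb F}_p^\times\setminus\{1\}$ satisfy
$$1-a(1+a^j+a^{-j})\ne0\quad\text{for all }j .$$

Take such an $a$ and let $k$ be its order, so $p\nmid k$. Let $\zeta$ be the root of unity of order $k$ reducing to $a$. Then $R_k\subset\mathcal R_a$, and (5) gives $|A_k(\zeta)|=|2|^{k-1}$. We split the terms $\lambda^nt^nH_n$ of $f$ into three groups.

- For $n<3k-2$, the term lies in $\mathcal R_a$ by Lemma 6.
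- For $n=3k-2$, the term is an element of $\mathcal R_a$ plus $\rho/(t-\zeta)$, where $|\rho|=|\lambda|^{3k-2}|2|^{k-1}$.
- For $n>3k-2$, the term is an element of $\mathcal R_a$ plus an error of norm at most
$$|\lambda|^n|2|^{4k-3-n}=|\rho|\,|\lambda/2|^{\,n-3k+2}.$$
This follows from Lemma 9 when $n\le4k-3$. For larger $n$, the whole term satisfies the bound and we count it as error.

Summing gives (9) with $\|\epsilon\|\le|\lambda/2|<1$. As $a$ varies, $k\to\infty$, so $\rho\to0$. ∎

Suppose now that $f$ is D-algebraic. Use the divided derivatives $\partial^{[i]}=\frac1{i!}(d/dt)^i$, which do not increase the norm. Take a nonzero relation
$$Q[f]:=Q(t,\partial^{[0]}f,\dots,\partial^{[r]}f)=0$$
over $\mathbb C_p$, of least degree in the derivative variables $Z_i$, with coefficients of absolute value at most $1$.

The series $S_i=(\partial Q/\partial Z_i)[f]$ lie in the closure of $\mathcal R$ and are not all zero. Choose $c\in\mathbb C_p$ with $|c|=\max_i\|S_i\|$. The reductions $\bar s_i$ of $S_i/c$ are rational functions over $\overline{\mathbb F}_p$, not all zero.

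Choose $a$ from Lemma 10 such that $|\rho|<|c|$ and $a$ is neither a zero nor a pole of any nonzero $\bar s_i$. By Taylor's formula,
$$\Bigl\|Q[g]+\sum_iS_i\,\partial^{[i]}(f-g)\Bigr\|\le|\rho|^2 .$$
Divide by $c\rho$ and use (9). The function $-Q[g]/(c\rho)$ lies in $\mathcal R_a$, has norm at most $1$, and has reduction
$$\sum_i\frac{(-1)^i\,\bar s_i(t)}{(t-a)^{i+1}} .$$
The largest $i$ with $\bar s_i\ne0$ gives this sum a pole at $a$. But reductions of elements of $\mathcal R_a$ have no pole there. This contradiction proves Theorem 2. ∎

## 8. Proof of Theorem 3

Let $K$ be a number field and $S$ a finite set of places containing the archimedean ones. For a nonzero element or ideal of the ring $\mathcal O_S$ of $S$-integers, let $\mathcal N$ denote its ideal norm. We use two known estimates as $k\to\infty$.

**(R)** *If $\beta\in\mathcal O_S^\times$ is not a root of unity, there is $\delta>0$ with $\log\mathcal N(\beta^k-1)\ge\delta k$ for all large $k$.* This follows from the product formula and Ridout's theorem, in the form stated at the start of the proof of [3, Proposition 2].

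**(CZ)** *If $\alpha,\theta\in\mathcal O_S^\times$ are multiplicatively independent, then the ideal $\mathfrak g_k=(\alpha^k-1,\theta^k-1)$ satisfies $\log\mathcal N(\mathfrak g_k)=o(k)$.* This is due to Corvaja and Zannier [3, Corollary 1 and (1.3)].

By Corollary 8 we may assume $\alpha$ is algebraic. Define $\theta$ by $\theta+\theta^{-1}=\alpha^{-1}-1$, so that
$$1-\alpha(1+q+q^{-1})=\frac\alpha\theta(\theta-q)(\theta-q^{-1}).\tag{10}$$
The hypothesis says that $\theta\ne\alpha^j$ for every integer $j\ne0$.

Suppose $F=P(\alpha,y)$ is D-algebraic. The derivation of (8), with no variable $x$, gives a nonzero polynomial $c$ such that for large $n$,
$$c(n)H_n(\alpha)=-[y^{n+s}]\,Q[F_{<n}].\tag{11}$$
Choose $K$ and $S$ so that $c$ and $Q$ have coefficients in $\mathcal O_S$, and $2,\alpha,1-\alpha,\theta$ are $S$-units. Put $\Theta_k=1+\theta+\dots+\theta^{k-1}$. We claim that for all large primes $k$,
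$$\alpha^k-1\ \text{ divides }\ c(3k-2)\,\Theta_k^2\ \text{ in }\mathcal O_S.\tag{12}$$

Let $\mathfrak p\notin S$ be a prime such that $\mathfrak p^e$ exactly divides $\alpha^k-1$, with $e\ge1$. Then $\alpha$ has order $k$ modulo $\mathfrak p$, so elements of $R_k$ take $\mathfrak p$-integral values at $\alpha$. By Lemma 6 and (11), $c(3k-2)H_{3k-2}(\alpha)$ is $\mathfrak p$-integral. Equivalently, $\mathfrak p^e$ divides $c(3k-2)A_k(\alpha)$.

Identity (5) holds in $R_k/(\Phi_k)$, where $\Phi_k$ is the $k$th cyclotomic polynomial. Since $\Phi_k(\alpha)\equiv0\pmod{\mathfrak p^e}$, we may substitute $\alpha$ for $\zeta$. Using (10) and $\prod_{j=1}^{k-1}(T-\zeta^{\pm j})=1+T+\dots+T^{k-1}$, we obtain
$$k^4(1-\alpha)^{2k-2}A_k(\alpha)\equiv(2\alpha/\theta)^{k-1}\Theta_k^2\pmod{\mathfrak p^e}.$$
This proves (12), which remains true when $K$ and $S$ are enlarged.

For large $k$ we have $c(3k-2)\ne0$ and $\log\mathcal N(c(3k-2))=O(\log k)$. There are three cases.

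*Case 1: $\theta=1$.* Then $\Theta_k=k$, and (12) contradicts (R).

*Case 2: $\alpha$ and $\theta$ are multiplicatively independent.* Since $\Theta_k$ divides $\theta^k-1$, (12) shows that $\alpha^k-1$ divides the ideal $c(3k-2)\mathfrak g_k^2$. This contradicts (R) and (CZ).

*Case 3: $\theta\ne1$, and $\alpha,\theta$ are multiplicatively dependent.* Since $\alpha$ is not a root of unity, there are coprime integers $i\ge1$ and $j$ such that $\theta^i\alpha^{-j}$ is a root of unity. For each $\beta$ with $\beta^i=\alpha$, the number $\omega=\theta\beta^{-j}$ is a root of unity.

We can choose $\beta$ so that $\omega\ne1$. For $i>1$, different choices of $\beta$ give different $\omega$. For $i=1$, this follows from the hypothesis and $\theta\ne1$.

Enlarge $K$ and $S$ so that $\beta$ and all nonzero numbers $\omega^r-1$ are $S$-units. For large primes $k$,
$$\theta^k-1\equiv\omega^k-1\pmod{\beta^k-1},$$
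and the right side is a unit. So $\beta^k-1$ is coprime to $\Theta_k$. It also divides $\alpha^k-1$, so by (12) it divides $c(3k-2)$. This contradicts (R). ∎
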